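\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\bf #1} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\renewcommand{\H}{\mathrm{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Traces and topological bounds on hyperk{\"a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sawon's inequality between the Rozansky-Witten invariants and the second Betti number of a hyperk{\"a}hler manifold of dimension $2n$. The coefficient $b_2+2n-2$ arises as the trace of a projector, and neither deformation theory nor the Fujiki relations are used. The same construction shows that $b_{\Theta_2}\leq -144$ in dimension four, without Guan's bounds on the Betti numbers.
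\end{abstract}

\section{Introduction}

Rozansky and Witten~\cite{rw97} showed that a trivalent graph $\Gamma$ with $2n$ vertices determines a curvature integral $b_{\Gamma}(M)$ on any hyperk{\"a}hler manifold $M$ of dimension $2n$. (Throughout, dimensions are complex, $n\geq 2$, and $M$ is compact and irreducible.) Write $\Theta_k$ for the necklace made of $k$ bubbles, so that $\Theta=\Theta_1$ has two vertices joined by three edges, and write disjoint unions as products. Hitchin and Sawon~\cite{hs01} found that $b_{\Theta^n}(M)$ is always positive, and in~\cite{sawon21} Sawon conjectured that $b_{\Theta^{n-k}\Theta_k}(M)$ has sign $(-1)^{k-1}$. The following two results are Theorems~8 and~7 of that paper.

\begin{thm}
\label{inequality}
Every irreducible hyperk{\"a}hler manifold $M$ of dimension $2n$ satisfies
$$b_{\Theta^n}(M)\geq -(b_2+2n-2)\,b_{\Theta^{n-2}\Theta_2}(M).$$
\end{thm}

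\begin{thm}
\label{four}
If $M$ has dimension four then $b_{\Theta_2}(M)<0$. More precisely, $b_{\Theta_2}(M)\leq -144$.
\end{thm}

The first turns the conjecture into a bound on $b_2$ in every dimension, and the second settles the conjecture for fourfolds. Our purpose is to give simpler proofs of both.

Theorem~\ref{inequality} goes back to Guan~\cite{guan01}, who published the case $n=2$, and it was found independently by Beckmann and Song~\cite{bs22}. The proofs in~\cite{sawon21} and~\cite{bs22} project $c_2$ to $\mathrm{Sym}^2\H^2(M)$ and apply the Hodge-Riemann relations to what is left. Most of the work lies in identifying the projection by deforming $M$, computing intersection numbers from the generalized Fujiki relations, and translating the answer.

We keep Guan's idea of using the Hodge-Riemann relations, but replace that work by matrix multiplication. The symplectic form turns a class of type $(2,2)$ into a matrix, that is, an element of $\H^2(M,\End\Omega^1)$. If $\Psi$ is the matrix of $8\pi^2c_2$, then the graphs $\Theta$ and $\Theta_2$ are just $\tr\Psi$ and $-\tr\Psi^2$. An orthonormal basis of $\H^{1,1}(M)$ gives $b_2-2$ orthogonal projectors, and each has trace $-1$ because one-forms anticommute. The complementary projector $P$ therefore has trace $2n+b_2-2$. The Ricci identity shows that $\Psi$ kills $\H^{1,1}(M)$, and Theorem~\ref{inequality} becomes the reversed Cauchy-Schwarz inequality for $\Psi$ and $P$. The same matrices give a lower bound for $h^{2,2}$, and inserting it into a single Riemann-Roch identity proves Theorem~\ref{four}.

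Section~2 fixes notation, and the two theorems are proved in Sections~3 and~4. In Section~5 we recover the bound on $b_2$ and look at the case of equality. Section~6 compares our arguments with the earlier ones.

\section{Rozansky-Witten invariants}

We follow the conventions of~\cite{hs01}, which uses Kapranov's formulation~\cite{kapranov99}. Let $I$, $J$, $K$ be the complex structures of $M$. Types refer to $I$ unless we say otherwise, repeated indices are summed over all values, and wedge signs are omitted. The holomorphic symplectic form is
$$\sigma=\omega_J+\sqrt{-1}\,\omega_K=\sigma_{ab}\,dz^adz^b,$$
with $\sigma_{ab}$ skew, and its dual is defined by $\sigma_{ab}\ts^{cb}=\delta_a^c$. The number $V=\int_M(\sigma\bs)^n$ is positive, and by irreducibility $\H^*(M,\O)$ has basis $1,\bs,\ldots,\bs^n$.

If $A^a_{bc}$ are the Christoffel symbols, the curvature has components $R^a_{bc}=\bar{\partial}A^a_{bc}$, which are $(0,1)$-forms. Lowering an index gives the tensor
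$$\Phi_{abc}=\sigma_{ad}R^d_{bc},\qquad\qquad\ts^{ae}\Phi_{abc}=R^e_{bc},$$
which is $\bar{\partial}$-closed and totally symmetric. Given an oriented trivalent graph $\Gamma$ with $2k$ vertices, we place $\Phi$ at each vertex and $\ts$ on each edge. This produces a $(0,2k)$-form $\Gamma(\Phi)$, whose Dolbeault class is $\beta_{\Gamma}\bs^k$ for some number $\beta_{\Gamma}$. When $k=n$ one defines
$$b_{\Gamma}(M)=\frac{1}{(8\pi^2)^nn!}\int_M\Gamma(\Phi)\sigma^n=\frac{\beta_{\Gamma}V}{(8\pi^2)^nn!}.$$
The numbers $\beta_{\Gamma}$ multiply under disjoint union, and $\beta_{\Theta}=\|R\|^2/(2n\,\mathrm{vol}M)$ is positive (Section~3 of~\cite{hs01}). Theorem~\ref{inequality} is therefore the statement
\begin{equation}
\label{goal}
\beta_{\Theta}^2+N\beta_{\Theta_2}\geq 0,\qquad\mbox{where }N=b_2+2n-2=2n+h^{1,1}.
\end{equation}

We now express the necklaces as traces. Write a $(2,2)$-form as $\xi=\xi_{ab}\,dz^adz^b$, with $\xi_{ab}$ a skew matrix of $(0,2)$-forms, and define
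$$\hat{\xi}=(\xi_{ab})(\sigma_{ab})^{-1},\qquad\mbox{that is,}\qquad\hat{\xi}_a{}^c=\xi_{ab}\ts^{cb}.$$
This comes from a holomorphic bundle map $\Omega^2\rightarrow\End\Omega^1$, so it induces a map $\H^{2,2}(M)\rightarrow\H^2(M,\End\Omega^1)$. For example, $\widehat{\sigma\bs}=\bs\,\Id$. A bubble with legs $c$ and $g$ gives the skew matrix
$$\psi_{cg}=\Phi_{abc}\Phi_{efg}\ts^{ae}\ts^{bf}=-R^e_{bc}R^b_{eg}.$$
The corresponding form $\psi=\psi_{cg}\,dz^cdz^g$ is the trace of the square of the curvature, so it represents $8\pi^2c_2$. Put $\Psi=\hat{\psi}$. Joining $k$ bubbles in a cycle gives
\begin{equation}
\label{necklace}
\Theta_k(\Phi)=-\psi_{c_1g_1}\ts^{g_1c_2}\psi_{c_2g_2}\cdots\psi_{c_kg_k}\ts^{g_kc_1}=(-1)^{k-1}\tr\Psi^k.
\end{equation}
The first minus sign is the sign of the cyclic permutation of the $2k$ legs, as required by the usual planar orientation (Section~4 of~\cite{hs01}).\footnote{For $k\leq 3$ this agrees with Table~1 of~\cite{sawon21}. In the first Example of Section~2 of that paper, the last two indices in $\Theta_2(\Phi)$ are transposed.}

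Traces also compute intersection numbers. The top power of a two-form is given by its Pfaffian, so
$$(\sigma+t\xi)^n=\det(\Id+t\hat{\xi})^{1/2}\sigma^n=\exp\Big(\frac{t}{2}\tr\hat{\xi}-\frac{t^2}{4}\tr\hat{\xi}^2+\ldots\Big)\sigma^n.$$
This identity of power series applies because the entries of $\hat{\xi}$ have even degree and hence commute. The coefficients of $t$ and $t^2$ give
\begin{equation}
\label{pfaffian}
\xi\sigma^{n-1}=\frac{\tr\hat{\xi}}{2n}\,\sigma^n,\qquad\qquad
\xi^2\sigma^{n-2}=\frac{(\tr\hat{\xi})^2-2\tr\hat{\xi}^2}{4n(n-1)}\,\sigma^n.
\end{equation}
From now on we use the same letter for a form and its cohomology class.

\section{The inequality}

In this section we prove Theorem~\ref{inequality}. Let $W$ be the Weil operator of the K{\"a}hler manifold $(M,J)$, which multiplies classes of $J$-type $(r,s)$ by $(\sqrt{-1})^{r-s}$. It is a real automorphism of the cohomology ring, and it preserves integrals. It fixes $c_2=-p_1/2$, which is also the second Chern class of $(M,J)$. On harmonic forms $W$ is the pointwise action of $J$. As $J$ anticommutes with $I$ and $K$, it follows that $W$ preserves $\H^{1,1}(M)$ and exchanges $\sigma$ and $\bs$.

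\begin{lemma}
\label{hodge}
Let $k\leq n$, and let $\xi\in\H^{k,k}(M)$ be a non-zero real class with $\xi\sigma^{n-k+1}=0$. Then
$$(-1)^k\int_M\xi\,(W\xi)\,(\sigma\bs)^{n-k}>0.$$
\end{lemma}

\begin{proof}
By conjugation $\xi\bs^{n-k+1}=0$ too, and so $\xi(\sigma+\bs)^{2n-2k+1}=0$. Thus $\xi$ is primitive for the K{\"a}hler class $\sigma+\bs=2\omega_J$ of $(M,J)$, and the Hodge-Riemann relations say that
$$(-1)^k\int_M\xi\,(W\xi)\,(\sigma+\bs)^{2n-2k}>0.$$
The class $W\xi$ again has type $(k,k)$, because $J$ anticommutes with $I$. Hence only the middle term of the binomial expansion contributes.
\end{proof}

Regard $u=u_adz^a\in\H^{1,1}(M)$ as a column vector of $(0,1)$-forms, and let $u^{\sharp}\in\H^1(M,T)$ be the row vector with entries $u_b\ts^{bc}$. A row times a column lies in $\H^2(M,\O)$, so
$$u^{\sharp}v=\ts^{bc}u_bv_c=Q(u,v)\,\bs$$
for a bilinear form $Q$ on $\H^{1,1}(M)$. A column times a row lies in $\H^2(M,\End\Omega^1)$. Since one-forms anticommute, $Q$ is symmetric, the product $uv$ has coefficients $(uv)_{ab}=-\frac{1}{2}(u_av_b+v_au_b)$, and
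\begin{equation}
\label{rankone}
\tr(uv^{\sharp})=-Q(u,v)\,\bs,\qquad\qquad\widehat{uv}=\tfrac{1}{2}(uv^{\sharp}+vu^{\sharp}).
\end{equation}
The first formula of~(\ref{pfaffian}) now gives
$$Q(u,v)=-\frac{2n}{V}\int_Muv(\sigma\bs)^{n-1}.$$
So $Q$ is real and $W$-invariant, and it is non-degenerate by Lemma~\ref{hodge} with $k=1$, whose hypothesis holds by type. Choose a $Q$-orthonormal basis $\{e_i\}$ of the complex vector space $\H^{1,1}(M)$, and define
$$E_{ij}=e_ie_j^{\sharp},\qquad\quad p=\sigma\bs-\sum_ie_i^2,\qquad\quad P=\hat{p}=\bs\,\Id-\sum_iE_{ii}.$$
The sum $\sum e_i^2$ is the same for all orthonormal bases, among which are $\{\bar{e}_i\}$ and $\{We_i\}$. Therefore $p$ is real and $Wp=p$.

\begin{lemma}
\label{projector}
The following identities hold in cohomology.
\begin{enumerate}
\item[(a)] $E_{ij}E_{kl}=\delta_{jk}\bs E_{il}$ and $\tr E_{ij}=-\delta_{ij}\bs$.
\item[(b)] $PE_{ij}=0$, $P^2=\bs P$, and $\tr P=N\bs$.
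\item[(c)] $\Psi P=\bs\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $e_j^{\sharp}e_k=\delta_{jk}\bs$ and~(\ref{rankone}), and (b) follows from (a). For (c) it suffices to show that $\Psi u=0$ in $\H^3(M,\Omega^1)$ for every $u\in\H^{1,1}(M)$. The covariant derivative $\nabla_eu_f=\partial_eu_f-A^d_{ef}u_d$ is a globally defined tensor, and as $\bar{\partial}u_f=0$ it satisfies the Ricci identity
$$\bar{\partial}(\nabla_eu_f)=-R^d_{ef}u_d=\Phi_{efg}\ts^{dg}u_d.$$
Therefore
$$(\Psi u)_c=\ts^{ae}\ts^{bf}\Phi_{abc}\Phi_{efg}\ts^{dg}u_d=-\bar{\partial}\big(\ts^{ae}\ts^{bf}\Phi_{abc}\nabla_eu_f\big)$$
is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
Let $\lambda=\beta_{\Theta}/N$. The class $\zeta=\psi-\lambda p$ is real, of type $(2,2)$, and fixed by $W$. Its matrix is $\Psi-\lambda P$, so by~(\ref{necklace}) and Lemma~\ref{projector} we have $\tr\hat{\zeta}=0$ and
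$$\tr\hat{\zeta}^2=(-\beta_{\Theta_2}-2\lambda\beta_{\Theta}+\lambda^2N)\,\bs^2=-\Big(\beta_{\Theta_2}+\frac{\beta_{\Theta}^2}{N}\Big)\bs^2.$$
Then~(\ref{pfaffian}) gives $\zeta\sigma^{n-1}=0$ and
$$\int_M\zeta^2(\sigma\bs)^{n-2}=\frac{V}{2n(n-1)}\Big(\beta_{\Theta_2}+\frac{\beta_{\Theta}^2}{N}\Big).$$
By Lemma~\ref{hodge} with $k=2$, the left-hand side is positive unless $\zeta=0$. This proves~(\ref{goal}), with equality exactly when $\zeta=0$.
\end{proof}

\section{Dimension four}

In this section $n=2$. We write $h=h^{1,1}$ and $\chi^r=\chi(M,\Omega^r)$, and identify classes of top degree with their integrals.

\begin{proof}[Proof of Theorem~\ref{four}]
The Chern-Weil expression for our invariant is $b_{\Theta_2}(M)=-\frac{4}{5}(c_2^2-2c_4)$; see Sawon's thesis~\cite{sawon00}. Since the odd Chern classes vanish, Riemann-Roch reads
$$\chi^0=\frac{3c_2^2-c_4}{720},\qquad\chi^1=\frac{3c_2^2-31c_4}{180},\qquad\chi^2=\frac{3c_2^2+79c_4}{120}.$$
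On the other hand, $h^{r,s}=h^{s,r}=h^{r,4-s}$ by Hodge symmetry and Serre duality, so
$$\chi^0=3,\qquad\chi^1=h^{1,2}-2h,\qquad\chi^2=2-2h^{1,2}+h^{2,2}.$$
Evaluating one linear combination in both ways gives
\begin{equation}
\label{rr}
-\tfrac{7}{8}\,b_{\Theta_2}(M)=118\chi^0+11\chi^1+\chi^2=356-22h+9h^{1,2}+h^{2,2}.
\end{equation}

The classes $p$ and $e_ie_j$, $i\leq j$, are linearly independent. Indeed, by~(\ref{rankone}) a relation $ap+\sum a_{ij}e_ie_j=0$ with $a_{ij}=a_{ji}$ implies $aP+\sum a_{ij}E_{ij}=0$. Multiplying on the right by $E_{lk}$ and taking the trace gives $a_{kl}\bs^2=0$ by Lemma~\ref{projector}. So all $a_{kl}$ vanish, and then $a=0$ because $\tr P\neq 0$. Thus $h^{2,2}\geq 1+h(h+1)/2$, and~(\ref{rr}) yields
$$-\tfrac{7}{8}\,b_{\Theta_2}(M)\geq 126+\frac{(h-21)(h-22)}{2}\geq 126,$$
as $h$ is an integer. Hence $b_{\Theta_2}(M)\leq -144$.
\end{proof}

\begin{remark}
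The three numbers $\chi^r$ satisfy one linear relation, so there is a one-parameter family of identities like~(\ref{rr}). We chose the one for which the final quadratic is smallest at $h=21$ and $22$. The Hilbert scheme of two points on a K3 surface has $h=21$, $h^{1,2}=0$, and $h^{2,2}=232$, and it attains the bound.
\end{remark}

\section{Applications}

For completeness we recall how Sawon passes from Theorem~\ref{inequality} to a bound on $b_2$ (Corollary~10 of~\cite{sawon21}). This step is unchanged.

\begin{corollary}
If $b_{\Theta^{n-2}\Theta_2}(M)<0$, then $b_2$ is at most a constant depending only on $n$.
\end{corollary}

\begin{proof}
By~\cite{sawon00}, $b_{\Theta^{n-2}\Theta_2}$ is a universal rational combination of Chern numbers. If $C_n$ is a common denominator of its coefficients, the hypothesis forces $-b_{\Theta^{n-2}\Theta_2}(M)\geq 1/C_n$. We also have $b_{\Theta^n}(M)=48^nn!\hat{A}^{1/2}[M]$ by~\cite{hs01}, and $\hat{A}^{1/2}[M]<1$ by Corollary~5.5 of Jiang~\cite{jiang20}. So Theorem~\ref{inequality} gives $b_2+2n-2<48^nn!\,C_n$.
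\end{proof}

When equality holds in Theorem~\ref{inequality}, our proof evaluates all the necklaces at once.

\begin{corollary}
If equality holds in Theorem~\ref{inequality}, then for $1\leq k\leq n$
$$b_{\Theta^{n-k}\Theta_k}(M)=\left(\frac{-1}{b_2+2n-2}\right)^{k-1}b_{\Theta^n}(M).$$
In particular, $M$ satisfies Sawon's conjecture.
\end{corollary}

\begin{proof}
In this case $\Psi=\lambda P$, so $\tr\Psi^k=\lambda^kN\bs^k$. Now apply~(\ref{necklace}).
\end{proof}

\begin{example}
For the Hilbert scheme of three points on a K3 surface $N=27$, and the table in Section~5 of~\cite{sawon21} lists $b_{\Theta^3}$, $b_{\Theta\Theta_2}$, $b_{\Theta_3}$ as $373248$, $-13824$, $512$. For O'Grady's sixfold $N=12$, and the values are $442368$, $-36864$, $3072$. Both are geometric progressions with ratio $-1/N$.
\end{example}

\section{Comparisons to other work}

The shortest earlier route to Theorem~\ref{inequality} that we know of is Propositions~2.3 and~2.4 of Beckmann and Song~\cite{bs22}. Up to scale, our $Q$ is the Beauville-Bogomolov form on $\H^{1,1}(M)$, our $p$ is the class $q$ dual to that form on $\H^2(M)$, and our $\zeta$ is the class to which they and Sawon, following Guan, apply the Hodge-Riemann relations. Their arguments need four further steps.
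\begin{enumerate}
\item Deformations of $M$ and the local Torelli theorem show that the projection of $c_2$ to $\mathrm{Sym}^2\H^2(M)$ is a multiple of $q$.
\item The theorem of Fujiki and Huybrechts, which also rests on deformation theory, provides generalized Fujiki constants.
\item The constants of $q$ and $q^2$ are computed by polarization. This is where $b_2$ enters.
\item The integrals involving $c_2$ and $c_2^2$ are converted into the invariants in the statement.
\end{enumerate}
Here the first three steps are replaced by Lemma~\ref{projector}, and the fourth reduces to~(\ref{necklace}) and~(\ref{pfaffian}). Everything takes place on a single Riemannian manifold.

Some of our tools are familiar from Rozansky-Witten theory. The first formula of~(\ref{pfaffian}) is in~\cite{hs01}, and Britze and Nieper~\cite{bn01} give a version in all degrees. The Ricci identity is used in the same way in~\cite{hs01} to prove the IHX relation. It expresses the naturality of the Atiyah class, for which see Kapranov~\cite{kapranov99} and Roberts and Willerton~\cite{rw10}. We have not found the projector $P$, or its use in this inequality, in the literature.

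Sawon deduces Theorem~\ref{four} from Guan's restrictions on $b_2$ and $b_3$; the sign is also recorded, as the positivity of $\mathrm{ch}_4$, by Oberdieck, Song, and Voisin~\cite{osv22}. The essential input in Sawon's proof is the bound $b_2\leq 23$ of Beauville and Guan~\cite{guan01}, which combines Salamon's relation~\cite{salamon96} with Verbitsky's theorem~\cite{verbitsky96} that $\mathrm{Sym}^2\H^2(M)$ injects into $\H^4(M)$. The idea of playing Riemann-Roch against a symmetric square is thus theirs. Section~4 shortens that chain: the independence we need is read off from Lemma~\ref{projector}, and~(\ref{rr}) gives the sharp constant without first bounding any Betti number.

Finally, unconditional bounds on $b_2$ have recently been announced, with much longer proofs: $b_2\leq 23$ in dimension six by Fu, Wang, Wang, and Zheng~\cite{fwwz26}, and $b_2\leq 8n+13$ for $2n\geq 10$ by Fu, Wang, and Zheng~\cite{fwz26}. The first of these papers quotes the inequality of Theorem~\ref{inequality} from~\cite{bs22}. We make no claim about Sawon's conjecture in general beyond dimension four.

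\end{document}
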